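\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uMor}{\underline{\mathrm{Mor}}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\red}{\mathrm{red}}

\title{Hom schemes by bounding weights}
\author{Claude}
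\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner showed that the functor of homomorphisms $G \to H$ between finite type group schemes over a field is a disjoint union of quasi-projective schemes whenever $G^0$ does not map onto $\Ga$, and he proved a companion theorem over an arbitrary base. We give short proofs of both results. A bound on weights is an open condition, and it confines matrix coefficients to a space of finite dimension, in which the Hom scheme is cut out by explicit equations. We use neither the earlier representability theorems for tori and anti-affine groups nor the theory of purity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Groups over a field}

A homomorphism of algebraic groups is a morphism subject to polynomial identities, but there is no a priori bound on its degree. For this reason homomorphisms need not have a moduli space. In characteristic $0$, for example, the truncations of $x \mapsto \exp(tx)$ are compatible homomorphisms $\Ga \to \Gm$ over the rings $k[t]/(t^n)$ which do not come from $k[\![t]\!]$. Cotner proved that the additive group is behind every such failure \cite[Theorems 1.1 and 4.5]{Cot}.

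\begin{theorem}[Cotner]\label{thm:field}
Let $G$ and $H$ be group schemes over a field $k$, with $G$ of finite type and $H$ locally of finite type. Assume that no $k$-homomorphism $G^0 \to \Ga$ is surjective. Then $\uHom(G,H)$ is represented by a disjoint union of quasi-projective $k$-schemes. These may be taken to be affine if $G$ is connected, if $H$ is connected, or if $H^0$ is affine.
\end{theorem}

Our purpose is to give a simpler proof. The following cases predate \cite{Cot}.
\begin{enumerate}
\item Grothendieck \cite[XI, 4.2]{SGA3} and Raynaud \cite[IX, 2.6]{Ray} treated tori mapping to smooth affine groups, and Demazure \cite[XXIV, 7.2.3]{SGA3} treated reductive groups.
\item Brion \cite{Bri} treated anti-affine groups and linearly reductive groups.
\item Furter and Kraft \cite[\S 8]{FK} studied the homomorphisms between linear algebraic groups in characteristic $0$ as an ind-variety.
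\end{enumerate}
The proof in \cite{Cot} reduces to the theorems of Grothendieck, Raynaud and Brion. Ours uses none of the results on this list.

\subsection{Groups over a base}

Let $G$ be a smooth affine group scheme over a scheme $S$. As in \cite{Cot}, an \emph{open cell} of $G$ is given by a fiberwise maximal torus $T$ and closed subgroups $U_1,\dots,U_n$ isomorphic to $\Ga$. Each $U_i$ must be normalized by $T$, with nontrivial action on every fiber, and multiplication must identify $T \times U_1 \times \cdots \times U_n$ with a fiberwise dense open subscheme $\Omega \subset G$. Split reductive groups and their parabolics are examples. Our method also proves \cite[Theorem 1.3]{Cot}, with smoothness of $H$ weakened to flatness in the first assertion.

\begin{theorem}\label{thm:base}
Let $G$ and $H$ be affine group schemes over a scheme $S$. Assume that $G$ is smooth and has an open cell fpqc-locally on $S$, and that $H$ is flat and finitely presented.
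\begin{enumerate}
\item $\uHom(G,H)$ is represented by an $S$-scheme which is ind-quasi-affine (hence separated) and locally of finite presentation.
\item If $S$ is normal and locally noetherian, $G$ has an open cell over $S$, and $H$ is smooth, then $\uHom(G,H)$ is a disjoint union of $S$-affine schemes of finite type.
\end{enumerate}
\end{theorem}

For reductive $G$, Romagny \cite{Rom} proved representability with no flatness assumption on $H$; we do not recover that. We also leave aside the applications in \cite{Cot}, and the variant of (2) for non-noetherian bases stated in \cite[Theorem 5.8]{Cot}.

\subsection{Outline of the proofs}

Cotner embeds $\uHom(G,H)$ in a product of Hom schemes of tori, an anti-affine group and a finite group, and then quotes the representability of each factor. Over a base, the embedding requires the theory of purity of Raynaud and Gruson \cite{RG} and a careful choice of auxiliary tori.

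We keep his idea of generating $G$ by tori, but we use the tori only to measure degrees. Suppose that $G$ is covered by a product of cocharacters. In a family of representations, the weights of these cocharacters are locally constant. Once they are bounded, all matrix coefficients lie in one finite-dimensional subspace of $k[G]$. This settles the case $H = \GL(V)$ (Proposition~\ref{prop:linear}). For general $H$, the composite of a homomorphism with the Chevalley quotient $H \to B$ is rigid. Two homomorphisms with the same composite act together on the affine group $\ker(H \to B)$, one on each side, and this returns us to the linear case (Proposition~\ref{prop:connected}).

Over a base we replace the faithful representation by a finitely generated submodule of the regular representation. It need not be locally free, so its weights can jump. A bound on them is still an open condition, by Nakayama's lemma, and that is enough.

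Several ingredients are not new. Subfunctors defined by bounded coefficients give the usual ind-scheme structure on Hom functors \cite[\S 8]{FK}, \cite[A.8.13]{CGP}, \cite[Lemma 3.4]{Cot}; our point is that weights single out \emph{open} subfunctors among them. For a torus mapping to a linear group, the decomposition into affine pieces is noted in \cite[XI, 4.6]{SGA3}. The spaces $C_d$ below resemble the truncated coordinate rings in Donkin's work on generalized Schur algebras \cite{Don}. Lemma~\ref{lem:rigid} is a variant of classical rigidity lemmas (compare \cite{Bri} and \cite[Lemma 3.8]{Cot}), and Lemma~\ref{lem:finite} is a version of \cite[Lemma 4.4]{Cot} that needs no finite subgroup. Lemma~\ref{lem:cell} contains Weil's argument for extending rational homomorphisms \cite[XVIII, 2.3]{SGA3}. The use of ind-quasi-affine descent follows \cite{BCT} and \cite{Cot}.

\subsection{Notation and conventions}

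We write $\uMor(X,Y)$ for the functor of scheme morphisms and $\uHom(G,H)$ for the functor of group homomorphisms. Both are fpqc sheaves, and we test them on affine schemes $\Spec R$. If $X$ is a scheme over a ring $A$, affine or not, then $A[X] = \Gamma(X,\sO_X)$. A scheme is \emph{ind-quasi-affine} if its quasi-compact open subschemes are quasi-affine; a morphism is ind-quasi-affine if the preimages of affine open subschemes are.

\section{Generalities}

\subsection{Closed conditions}

Call a condition on $R$-algebras $R'$ \emph{closed} if there is an ideal $I \subset R$ such that it holds exactly when $IR' = 0$. We recall that a fiberwise dense open subscheme of a smooth scheme is schematically dense after any base change \cite[IV, 11.10.10]{EGA}. In particular, a morphism to a separated scheme is determined by its restriction to such an open subscheme.

\begin{lemma}\label{lem:closed}
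Let $A$ be a ring, $R$ an $A$-algebra and $X$ an $A$-scheme.
\begin{enumerate}
\item If $A$ is a field and $Z \subset X_R$ is a closed subscheme, then the condition $Z_{R'} = X_{R'}$ is closed. In particular, so is the equality of two morphisms from $X_R$ to a separated scheme.
\item If $X$ is an open subscheme of $\bA^N_A$ with nonempty fibers and $u$ is a function on $X_R$, then the condition $u_{R'} = 0$ is closed, and its ideal is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $X$ by affine open subschemes $\Spec \Lambda$ and choose an $A$-basis of each $\Lambda$. Let $I$ be generated by the coordinates, in these bases, of the elements of $\Lambda \otimes R$ which vanish on $Z$.

(2) The claim is local on $\Spec A$, so we may assume that $X$ contains a principal open subscheme $D(g)$ of $\bA^N_A$ with nonempty fibers. There $u = P/g^m$ for a polynomial $P$ over $R$. As $D(g)$ is fiberwise dense in both $X$ and $\bA^N_A$, we have $u_{R'} = 0$ if and only if the coefficients of $P$ vanish in $R'$.
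\end{proof}

\subsection{Algebraic groups}\label{ss:groups}

We use the following classical facts about a finite type group scheme $G$ over an algebraically closed field $k$.
\begin{enumerate}
\item[(a)] $G$ is quasi-projective \cite[1.2]{Con}. A homomorphism of finite type $k$-group schemes with trivial kernel is a closed embedding \cite[VI\textsubscript{B}, 1.4.2]{SGA3}.
\item[(b)] $\Spec k[G]$ is a finite type group scheme, and $G \to \Spec k[G]$ is a faithfully flat homomorphism \cite[III.3.8.2]{DG}.
\item[(c)] In characteristic $0$, $G$ is smooth. In characteristic $p$, the $r$th relative Frobenius factors for large $r$ through a finite surjective homomorphism $G \to (G_\red)^{(p^r)}$, because the nilradical of $\sO_G$ is nilpotent.
\item[(d)] If $G$ is connected, there is a homomorphism from $G$ to an abelian variety which is an affine morphism. For smooth $G$ this is Chevalley's theorem (\cite[1.1]{Con}; see \cite{Kol} for a short proof), and the general case follows from (c).
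\end{enumerate}

\begin{lemma}\label{lem:hyp}
Let $k$ be any field, and let $G$ satisfy the hypotheses of Theorem~\ref{thm:field}. Then every homomorphism $(G^0_{\kbar})_\red \to \Ga$ is zero.
\end{lemma}

\begin{proof}
A nonzero one is surjective, and by (c) it yields a surjective homomorphism $\phi\colon G^0_{\kbar} \to \Ga$. Write $\phi = \sum c_i\phi_i$, where $\phi_i \in k[G^0]$ and the $c_i \in \kbar$ are linearly independent over $k$. Each $\phi_i$ is then a homomorphism $G^0 \to \Ga$. Its image is closed, connected, and not all of $\Ga$, so the function $\phi_i$ is nilpotent. Thus $\phi$ is nilpotent, a contradiction.
\end{proof}

The next lemma is standard; compare \cite[A.2.11]{CGP}.

\begin{lemma}\label{lem:cochar}
Let $G$ be a smooth connected affine group over an algebraically closed field, with no nonzero homomorphism to $\Ga$. There are cocharacters $\lambda_1,\dots,\lambda_n$ of $G$ for which the morphism
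\[
\mu\colon \Gm^n \to G, \qquad \mu(t_1,\dots,t_n) = \lambda_1(t_1)\cdots\lambda_n(t_n),
\]
is surjective.
\end{lemma}

\begin{proof}
The images of all cocharacters generate a closed normal subgroup $K$, which is the product of finitely many of these images \cite[2.2]{Bor}. Since a maximal torus of $G$ maps onto a maximal torus of $G/K$, the group $G/K$ contains no nontrivial torus and is therefore unipotent \cite[11.14, 11.5]{Bor}. Realize it as a group of upper triangular matrices. If it were nontrivial, an entry on the first superdiagonal which is not identically zero would give a nonzero homomorphism to $\Ga$.
\end{proof}

\section{Results over a field}

In Sections~\ref{ss:linear} and \ref{ss:targets}, the field $k$ is algebraically closed, and $G$ is a smooth connected $k$-group with no nonzero homomorphism to $\Ga$. We do not assume that $G$ is affine.

\subsection{Linear targets}\label{ss:linear}

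\begin{prop}\label{prop:linear}
For every finite-dimensional vector space $V$, the functor $\sH = \uHom(G,\GL(V))$ is a disjoint union of affine $k$-schemes of finite type.
\end{prop}

\begin{proof}
An $R$-point of $\sH$ is an element $\rho \in \End(V) \otimes k[G] \otimes R$ such that
\begin{equation}\label{eq:rep}
\rho(1) = 1, \qquad \rho(gg') = \rho(g)\rho(g').
\end{equation}
These equations involve only the Hopf algebra $k[G]$, so by \S\ref{ss:groups}(b) we may assume that $G$ is affine. Choose $\mu$ as in Lemma~\ref{lem:cochar}. For $d \geq 0$, let $W_d \subset k[\Gm^n]$ be the span of the monomials $t_1^{a_1}\cdots t_n^{a_n}$ with all $|a_i| \leq d$, and put
\[
C_d = \{\phi \in k[G] : \mu^*\phi \in W_d\}.
\]
Since $G$ is reduced, $\mu^*$ is injective. Hence $C_d$ is finite-dimensional.

Given $\rho \in \sH(R)$, write $\rho(\lambda_i(t)) = \sum_a e_{i,a}t^a$, where the $e_{i,a}$ are the projectors onto the weight spaces of $\lambda_i$ in $V \otimes R$. Let $\sH_d \subset \sH$ be defined by the vanishing of all $e_{i,a}$ with $|a| > d$. The rank of a projector is locally constant on $\Spec R$, so $\sH_d$ is open and closed in $\sH$. Every $\rho$ lies in some $\sH_d(R)$. Now
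\[
\mu^*\rho = \Bigl(\sum_a e_{1,a}t_1^a\Bigr) \cdots \Bigl(\sum_a e_{n,a}t_n^a\Bigr),
\]
and we recover each factor by setting the other variables equal to $1$. So $\rho \in \sH_d(R)$ if and only if $\mu^*\rho \in \End(V) \otimes W_d \otimes R$. As $R$ is flat over $k$, this is equivalent to $\rho \in \End(V) \otimes C_d \otimes R$. Thus $\sH_d$ is the closed subscheme of the affine space $\End(V) \otimes C_d$ defined by \eqref{eq:rep}, and $\sH$ is the disjoint union of the affine schemes $\sH_d - \sH_{d-1}$ (with $\sH_{-1}$ empty).
\end{proof}

\subsection{Arbitrary targets}\label{ss:targets}

\begin{lemma}\label{lem:rigid}
If $B$ is an abelian variety, then $\uHom(G,B)$ is a disjoint union of copies of $\Spec k$.
\end{lemma}

\begin{proof}
Every homomorphism $f\colon G_R \to B_R$ is defined over a finitely generated subalgebra of $R$. So it suffices to show that $f$ comes from $k$ when $R$ is finitely generated and $\Spec R$ is connected. After subtracting the fiber of $f$ at a closed point, we may assume that this fiber is zero. The closed condition $f = 0$ (Lemma~\ref{lem:closed}) is then given by a proper ideal $I \subset R$.

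For a $k$-algebra $\Lambda$, the kernel of $B(\Lambda \otimes R/I^2) \to B(\Lambda \otimes R/I)$ is the additive group $\Lambda \otimes L$, where $L = \Lie(B) \otimes I/I^2$. So the reduction of $f$ modulo $I^2$ is a functorial homomorphism $G(\Lambda) \to \Lambda \otimes L$. Its composite with any linear form on $L$ is a homomorphism $G \to \Ga$, hence zero. Therefore $f = 0$ modulo $I^2$, which means that $I = I^2$. As $R$ is noetherian with connected spectrum, $I = 0$.
\end{proof}

\begin{prop}\label{prop:connected}
For every locally finite type $k$-group scheme $H$, the functor $\sH = \uHom(G,H)$ is a disjoint union of affine $k$-schemes of finite type.
\end{prop}

\begin{proof}
All homomorphisms factor through $H^0$, so we may assume that $H$ is connected, hence of finite type. Choose $q\colon H \to B$ as in \S\ref{ss:groups}(d), and let $N$ be its kernel, an affine group scheme. By Lemma~\ref{lem:rigid}, $\sH$ is the disjoint union, over the $k$-homomorphisms $\beta\colon G \to B$, of the subfunctors $\sH^\beta = \{f : q \circ f = \beta\}$.

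Fix $\beta$ with $\sH^\beta$ nonempty. Then $\sH^\beta$ has a point over a nonzero finitely generated $k$-algebra, and so it has a $k$-point $f_0$. The group
\[
E = \{(h,g) \in H \times G : q(h) = \beta(g)\}
\]
acts on the scheme $N$ by
\[
(h,g)\cdot x = h\,x\,f_0(g)^{-1}.
\]
Like any comodule over $k[E]$, the algebra $k[N]$ is a union of finite-dimensional $E$-submodules. Choose one, $V$, which generates it. The kernel of the projection $E \to G$ is $N$, which acts on itself by left translation and hence acts faithfully on $V$. So $E \to \GL(V) \times G$ has trivial kernel, and it is a closed embedding.

The points of $\sH^\beta$ are the homomorphic sections of $E \to G$. These are the same as the homomorphisms $G \to \GL(V)$ whose graph lies in $E$. By Lemma~\ref{lem:closed}, $\sH^\beta$ is thus a closed subfunctor of $\uHom(G,\GL(V))$, and Proposition~\ref{prop:linear} applies.
\end{proof}

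\subsection{Arbitrary sources and fields}

Now let $G$ and $H$ be as in Theorem~\ref{thm:field}.

\begin{lemma}\label{lem:finite}
Assume that $k$ is algebraically closed. Put $G' = G^0_\red$ and $r = |G(k)/G'(k)|$. There are $g_2,\dots,g_r \in G(k)$ such that
\[
\Theta\colon \uHom(G,H) \to \uHom(G',H) \times H^{r-1}, \qquad f \mapsto (f|_{G'},f(g_2),\dots,f(g_r)),
\]
is representable by affine morphisms of finite type.
\end{lemma}

\begin{proof}
The quotient $G/G'$ is a finite $k$-scheme, and $G \to G/G'$ is a $G'$-torsor \cite[VI\textsubscript{A}, 3.2]{SGA3}. This torsor is smooth, so it has a section through $1$. The image of the section is a finite subscheme $F \subset G$, with points $g_1 = 1, g_2,\dots,g_r$, such that multiplication $F \times G' \to G$ is an isomorphism of schemes.

A pair $(f',\phi)$ in $\uHom(G',H) \times \uMor(F,H)$ defines a morphism $f\colon G \to H$ by $f(xg) = \phi(x)f'(g)$. The pair is the restriction of a homomorphism, necessarily $f$, if and only if $\phi(1) = 1$ and $f$ is multiplicative. By Lemma~\ref{lem:closed}, $\uHom(G,H)$ is therefore closed in $\uHom(G',H) \times \{\phi : \phi(1) = 1\}$.

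It remains to see that evaluation $\uMor(F,H) \to H^r$ at $g_1,\dots,g_r$ is affine of finite type. Let $F_i$ be the component of $F$ at $g_i$. The preimage of a product $\prod Y_i$ of affine open subschemes of $H$ is $\prod \uMor(F_i,Y_i)$. This is an affine scheme of finite type, because $k[F_i]$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Put $\sH = \uHom(G,H)$, and suppose first that $k = \kbar$. By Lemma~\ref{lem:hyp} and Proposition~\ref{prop:connected}, $\uHom(G',H)$ is a disjoint union of affine schemes of finite type, while $H$ is a disjoint union of translates of the quasi-projective scheme $H^0$. Lemma~\ref{lem:finite} shows that $\sH$ is a disjoint union of quasi-projective schemes. They are affine if $H^0$ is affine, or if $G$ is connected, in which case $r = 1$.

If $H$ is connected, take $q\colon H \to B$ as before. Over a connected component of $\uHom(G',H)$, the composite $q \circ f|_{G'}$ is a fixed homomorphism $\beta$. Since $g_i^r \in G'(k)$, we have $r\cdot q(f(g_i)) = \beta(g_i^r)$. So $f(g_i)$ lies in a fixed fiber of the affine morphism $[r] \circ q$, and Lemma~\ref{lem:finite} again gives affineness.

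For general $k$, the conclusion holds for $Y = \sH_{\kbar}$, since the argument above used the hypothesis on $G$ only through Lemma~\ref{lem:hyp}. We descend it in the usual way. The projections $p_1,p_2\colon Y \times_{\sH} Y \to Y$ are base changes of $\Spec \kbar \to \Spec k$, so they are affine, open and closed. For a connected component $C$ of $Y$, the saturation $p_2(p_1^{-1}(C))$ is therefore open, closed and quasi-compact; that is, it is a finite union of components. Thus $Y$ is a disjoint union of quasi-projective (respectively, affine and finite type) schemes stable under the descent datum. Each of them, with its descent datum, is defined over a finite extension of $k$. Along a finite extension, descent of quasi-projective schemes is effective and preserves quasi-projectivity \cite[VIII, 7.7]{SGA1}, as well as affineness. Since $\sH$ is an fpqc sheaf, the disjoint union of the descended schemes represents it.
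\end{proof}

\section{Results over a general base}

\subsection{The split case}\label{ss:split}

In this subsection $S = \Spec A$, the groups $G$ and $H$ are as in Theorem~\ref{thm:base}, and $\sH = \uHom(G,H)$. We assume that $G$ has an open cell $\Omega = U_0 \times \cdots \times U_n$ in which $U_0 = T$ is a split torus with character group $M$. We also assume that, for $i \geq 1$, the weight $\alpha_i \neq 0$ of $T$ on the cotangent line of $U_i$ at $1$ is constant on $S$. All of this holds fpqc-locally in the situation of Theorem~\ref{thm:base}.

\begin{lemma}\label{lem:cell}
The restriction map $\sH \to \prod_{i=0}^n \uMor(U_i,H)$ is a closed embedding of finite presentation.
\end{lemma}

\begin{proof}
The map is injective because $\Omega$ is fiberwise dense. Given morphisms $\phi_i\colon (U_i)_R \to H_R$, define $\phi\colon \Omega_R \to H_R$ by $\phi(u_0 \cdots u_n) = \phi_0(u_0)\cdots\phi_n(u_n)$. If the $\phi_i$ come from a homomorphism, then
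\begin{equation}\label{eq:partial}
\phi_i(1) = 1 \text{ for all } i, \qquad \phi(xy) = \phi(x)\phi(y) \text{ whenever } x,y,xy \in \Omega.
\end{equation}
The pairs $(x,y)$ occurring here form an open subscheme of an affine space, and it contains $(1,1)$. Applying Lemma~\ref{lem:closed}(2) to generators of $A[H]$, we see that \eqref{eq:partial} is a closed condition given by finitely many equations.

Conversely, assume \eqref{eq:partial}. Multiplication $\Omega^2 \to G$ is smooth, and it is surjective because $\Omega$ meets $g\Omega^{-1}$ for every geometric point $g$. The two pullbacks of $(x,y) \mapsto \phi(x)\phi(y)$ to $\Omega^2 \times_G \Omega^2$ agree on the preimage of $\Omega \subset G$. That preimage is fiberwise dense, so they agree everywhere. By descent there is a morphism $f\colon G_R \to H_R$ with $f(xy) = \phi(x)\phi(y)$ for all $x,y \in \Omega$. Setting $y = 1$ gives $f|_\Omega = \phi$. Hence $f$ restricts to the $\phi_i$, and it is multiplicative on $\Omega^2$, so also on $G^2$.
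\end{proof}

Let $H \times H$ act on $A[H]$ by left and right translation. Fix a finitely generated $A$-module $V$ with an action of $H \times H$ and an equivariant map $V \to A[H]$ whose image generates $A[H]$ as an algebra. If $A$ is noetherian, we can and do take $V \subset A[H]$: for a flat affine group scheme over a noetherian ring, every finite subset of a representation lies in a finitely generated subrepresentation \cite[\S 1.5, Proposition 2]{Ser}. In general, we obtain $V$ by base change from a flat model of $H$ over a noetherian subring \cite[IV, 8.8.2, 11.2.6]{EGA}.

A point $f \in \sH(R)$ makes $T \times T$ act on $V \otimes R$. For a finite set $\pi \subset M \times M$, let $\sH_\pi \subset \sH$ be the subfunctor on which all weights of this action lie in $\pi$.

\begin{prop}\label{prop:split}
The functor $\sH$ is an ind-quasi-affine scheme, locally of finite presentation over $A$, and the $\sH_\pi$ form an open cover of it. Every closed subscheme of $\sH$ contained in some $\sH_\pi$ is affine of finite type.
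\end{prop}

\begin{proof}
For $f \in \sH(R)$, the sum of the weight spaces of $V \otimes R$ with weights outside $\pi$ is a direct summand, so it is finitely generated. Its formation commutes with base change. By Nakayama's lemma, it vanishes over $R'$ exactly when $\Spec R'$ maps into the complement of its support, which is open. So $\sH_\pi$ is an open subfunctor. As $V \otimes R$ has only finitely many weights, $f$ lies in some $\sH_\pi(R)$.

The weight spaces of $T \times T$ acting on $A[T]$ by translation are free of rank at most $1$. The same is true for $T$ acting on $A[U_i] = A[x]$ by conjugation, for $i \geq 1$. Indeed, over each residue field of $A$ the additive coordinate $x$ has weight $\alpha_i$. So the component $y$ of $x$ of weight $\alpha_i$ differs from $x$ by a nilpotent, and is again a coordinate. The basis elements $y^j$ have the distinct weights $j\alpha_i$.

The pullback $f^*\colon V \otimes R \to R[U_i]$ is equivariant for $T \times T$ if $i = 0$, and for the diagonal copy of $T$ if $i \geq 1$. Hence there are finite free direct summands $W_i \subset A[U_i]$, depending only on $\pi$, such that every $f \in \sH_\pi(R)$ satisfies
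\begin{equation}\label{eq:bound}
(f|_{U_i})^*(V) \subset W_i \otimes R \qquad (0 \leq i \leq n).
\end{equation}
The morphisms $U_i \to H$ obeying this bound form an affine scheme of finite presentation. To give one is to give the images in $W_i \otimes R$ of finitely many generators of $V$, subject to the finitely many relations among them in the algebra $A[H]$. By Lemma~\ref{lem:cell}, the subfunctor $\sZ_\pi \subset \sH$ defined by \eqref{eq:bound} is then also an affine scheme of finite presentation.

We have $\sH_\pi \subset \sZ_\pi \subset \sH$ with $\sH_\pi$ open in $\sH$, so $\sH_\pi$ is an open subscheme of $\sZ_\pi$. The sheaf $\sH$ is covered by these open subfunctors, so it is a scheme, locally of finite presentation. Each quasi-compact open subscheme lies in a single $\sH_\pi$ and is thus quasi-affine. Finally, a closed subscheme of $\sH$ contained in $\sH_\pi$ is closed in $\sZ_\pi$.
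\end{proof}

\subsection{Global representability}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Part (1) follows from Proposition~\ref{prop:split}, because fpqc descent is effective for ind-quasi-affine morphisms \cite[Tag 0APK]{Stacks} and the stated properties are fpqc-local on $S$.

For (2), note that $\uHom(T,H)$ is representable by (1). It is smooth over $S$, since homomorphisms from a torus to a smooth group lift along nilpotent thickenings of affine schemes \cite[IX, 3.6]{SGA3}. It is therefore normal and locally noetherian, so its connected components are open and integral. Let $C$ be one of them. We must show that the preimage of $C$ in $\uHom(G,H)$ is affine and of finite type over $S$.

This may be checked over connected affine schemes $S' = \Spec A$ which are \'etale over $S$ and split $T$; over these, Section~\ref{ss:split} applies. The image of any component of $C_{S'}$ in $C$ is open, so it contains the generic point of $C$. The fiber over that point is finite, so $C_{S'}$ has finitely many components, and we may treat them one at a time.

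Let $C'$ be such a component. It is integral and flat over $A$. Thus $V \otimes_A \sO_{C'}$ is a subsheaf of the flat $\sO_{C'}$-module $A[H] \otimes_A \sO_{C'}$, and so it is torsion-free. The universal homomorphism $T \to H$ over $C'$ splits it into weight spaces for $T \times T$, and those which vanish at the generic point must vanish everywhere. If $\pi$ is the set of weights at the generic point, then the preimage of $C'$ in $\sH = \uHom(G,H)_{S'}$ lies in $\sH_\pi$. This preimage is closed in $\sH$, so it is affine of finite type by Proposition~\ref{prop:split}.
\end{proof}

\begin{remark}
Two refinements in \cite[Theorem 5.8]{Cot} follow quickly. First, in (2) it is enough that $S_\red$ be normal, since nilpotents do not affect the affineness of a noetherian scheme.

Second, suppose that $G$ is an extension of a finite \'etale group by a group $G^0$ satisfying the hypotheses of Theorem~\ref{thm:base}. Locally on $S$ we have $G = \bigsqcup_{j=1}^r g_jG^0$ with $g_1 = 1$, and a point of $\uHom(G^0,H) \times H^{r-1}$ defines a morphism $f\colon G \to H$. This is a homomorphism if and only if $f(g_ixg_jy) = f(g_ix)f(g_jy)$ on $\Omega^2$ for all $i$ and $j$. By Lemma~\ref{lem:closed}(2), the map $\uHom(G,H) \to \uHom(G^0,H)$ is therefore affine and of finite presentation. So the conclusions of the theorem pass from $G^0$ to $G$.
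\end{remark}

\end{document}
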